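\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\bn}{\mathbf n}
\newcommand{\bk}{\mathbf k}
\newcommand{\bj}{\mathbf j}
\newcommand{\ii}{\mathrm i}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\sn}{\operatorname{sn}}

\title{A Short Construction of the Unified Quantum $SO(3)$ and $SU(2)$\\ Invariants of Rational Homology 3--Spheres}
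\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a rational homology 3--sphere containing an odd colored link, and let $b=|H_1(M;\Z)|$. A.~Beliakova, I.~B\"uhler and T.~Le showed that its renormalized quantum (WRT) $SO(3)$ invariants are the values of one element of a cyclotomic completion of $\Z[1/b][q]$. For odd $b$, B\"uhler extended this to $SU(2)$.

We give one short proof of both results. It starts from Habiro's expansion for algebraically split links. It uses neither Andrews' identity nor any further computation in the quantum group, and the only lens spaces that occur are the $L(d,1)$.
\end{abstract}

\section*{Introduction}

In 1991, following ideas of E.~Witten, N.~Reshetikhin and V.~Turaev \cite{RT} attached a complex number to a closed oriented 3--manifold, a colored link in it and a root of unity. This is the quantum (WRT) $SU(2)$ invariant. Its $SO(3)$ variant, for roots of odd order, is due to R.~Kirby and P.~Melvin \cite{KM}. The definitions show no relation between different roots of unity. K.~Habiro \cite{Ha} discovered that for an integral homology sphere all these numbers are values of a single element of the ring $\varprojlim\Z[q]/((q;q)_k)$.

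For a rational homology sphere $M$ with $b=|H_1(M;\Z)|$, T.~Le \cite{Le} unified the $SO(3)$ invariants at the roots of order prime to $b$. A.~Beliakova, I.~B\"uhler and Le \cite{BBuL} removed this restriction and allowed an odd colored link in $M$. In her thesis \cite{Bu}, B\"uhler added the $SU(2)$ case for odd $b$. The main theorem of \cite{Bu} is Theorem~\ref{main} below.

The proof in \cite{BBuL,Bu}, surveyed in \cite{BL}, is the only one we know of. Beliakova, Q.~Chen and Le \cite{BCL} later generalized some of its ingredients, but their divisibility theorem still rests on Andrews' identity. D.~Solovyev \cite{So} has recently extended Habiro's invariant to all closed 3--manifolds, with values in a different ring.

\medskip
In this paper we prove the theorem again, replacing each of the four long parts of the earlier proof by a short argument.
\begin{enumerate}
\item To admit a colored link, the appendices of \cite{BBuL,Bu} rework Habiro's theory of the universal $\mathfrak{sl}_2$ invariant. We use only the statement of his theorem. A single skein relation trades the colored link for Whitehead doubles, whose linking numbers vanish.
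\item Roots of $q$ were obtained by computing the index of a Frobenius map. We take them from the binomial series. They give a factorization $q=\zeta^4t$ which separates the primes dividing $b$ from the others.
\item The central divisibility property of the Laplace transform was derived from a specialization of Andrews' identity with many parameters. We compare orders of vanishing at roots of unity. All that is needed is that the $j$th difference of a polynomial of degree less than $j$ is zero.
\item The linking matrix was diagonalized with lens spaces $L(d,a)$. Their invariants can vanish, so colored knots were inserted, and the result was computed with Dedekind sums, separately for each group. We add only spaces $L(d,1)$, at the cost of inverting some auxiliary primes. Doing this twice, with different primes, removes the cost.
\end{enumerate}

Apart from standard properties of quantum invariants, we quote two theorems of Habiro (Theorems~\ref{habiro} and~\ref{inj}), the classical theory of linking pairings (Theorem~\ref{forms}), the values of Gauss sums, and Dirichlet's theorem on primes. All but the last also underlie the earlier proof. That proof yields in addition explicit $q$--series for the Laplace transform and closed formulas for lens spaces, which we do not recover.

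\subsubsection*{Plan of the paper}
Section~\ref{sJones} treats the cyclotomic expansion of the colored Jones polynomial. Sections~\ref{sWRT} and~\ref{sRings} collect what we need about Gauss sums, quantum invariants and cyclotomic completions. In Section~\ref{sMain} we state the main theorem and deduce it from two algebraic results, which are proved in Sections~\ref{sRoots} and~\ref{sLaplace}.

The overall scheme is that of \cite{Le,BBuL,Bu}. The Laplace transform comes from Beliakova, C.~Blanchet and Le \cite{BBlL}, and diagonalization by the spaces $L(d,1)$ from T.~Ohtsuki \cite{Oh}. Formula \eqref{clasp} is an elementary relative of the clasp formulas of Habiro and G.~Masbaum \cite{Ma}. That a Gaussian transform at worst halves an order of vanishing is familiar from perturbative expansions at $q=1$; Lemma~\ref{half} applies this at every root of unity. Checking divisibility one cyclotomic factor at a time is common for $q$--congruences, see e.g.\ \cite{Pan}.

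\section{Colored Jones polynomial}\label{sJones}

In this section we recall Habiro's expansion and extend it to links with additional odd colored components.

\subsection{Conventions}
Put $\{n\}=q^{n/2}-q^{-n/2}$, $[n]=\{n\}/\{1\}$ and $(x;q)_k=\prod_{i=0}^{k-1}(1-xq^i)$. For a framed link $K\subset S^3$, let $J_K(\bn)\in\Z[q^{\pm1/4}]$ be its colored Jones polynomial. The color $n$ stands for the $n$--dimensional irreducible representation, and the $0$--framed unknot has value $[n]$.

We use the following standard facts \cite{KM}. The polynomial does not depend on orientations, and a component of color $1$ may be deleted. Raising by one the framing of a component of color $n$ multiplies $J$ by $q^{(n^2-1)/4}$. Colors extend multilinearly to combinations of representations, and a tensor product corresponds to parallel copies. Finally, let $V$ be the $2$--dimensional representation. Suppose that oriented blackboard framed diagrams $D_+,D_-,D_0$ differ by a positive crossing, a negative crossing and the oriented smoothing of two strands colored by $V$. Then
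\begin{equation}\label{skein}
q^{1/4}J_{D_+}-q^{-1/4}J_{D_-}=\{1\}\,J_{D_0}.
\end{equation}

\subsection{Cyclotomic expansion}
For $n,k\ge0$ let
\[
A(n,k)=\frac{\prod_{i=0}^k(q^n+q^{-n}-q^i-q^{-i})}{(1-q)\,(q^{k+1};q)_{k+1}} .
\]
This vanishes for $k\ge n$. It is a Laurent polynomial, since up to a signed power of $q^{1/2}$ it is $[n]\{1\}\cdots\{k\}$ times a quantum binomial coefficient. We have $A(n,0)=q^{-1}[n]^2$ and $A(2,1)=-q^{-3}\{2\}$. Note that at a root of unity of order $r$, the polynomial $(q^{k+1};q)_{k+1}$ vanishes to order
\begin{equation}\label{order}
\nu-\lfloor k/r\rfloor=\lceil \nu/2\rceil,\qquad\text{where }\nu=\lfloor(2k+1)/r\rfloor .
\end{equation}

\begin{theorem}[Habiro {\cite[Theorem 8.2 and Lemma 6.1]{Ha}}]\label{habiro}
Let $K$ be an $m$--component framed link with zero linking matrix. Then
\begin{equation}\label{expansion}
J_K(\bn)\prod_{i=1}^m[n_i]=\sum_{\bk\ge0}C(\bk)\prod_{i=1}^mA(n_i,k_i)
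\end{equation}
for all $\bn$, with coefficients
\begin{equation}\label{coeff}
C(\bk)\in\frac{(q^{k+1};q)_{k+1}}{1-q}\,\Z[q^{\pm1}],\qquad k=\max_i k_i .
\end{equation}
\end{theorem}

The next statement is the one proved in the appendices of \cite{BBuL,Bu}.

\begin{corollary}\label{odd}
Let $K$ be as above, and let $L$ be any framed link in its complement, with fixed odd colors $\bj$. Then $J_{K\sqcup L}(\bn,\bj)\prod_i[n_i]$ also has an expansion \eqref{expansion} satisfying \eqref{coeff}.
\end{corollary}

\begin{proof}
The claim is preserved by $\Z[q^{\pm1}]$--linear combinations. An irreducible representation of odd dimension is an integer polynomial in $V\otimes V$. After taking parallels we may therefore assume that every component $Y$ of $L$ has color $V\otimes V$.

Draw $Y$ with blackboard framing and replace it by two oppositely oriented parallels colored by $V$. The crossings of this pair of curves with itself have total sign zero. Cut both curves at one place and rejoin the ends by a clasp with two positive crossings. The result $D_+$ is a twisted Whitehead double of $Y$, with framing $2$. Let $W$ be the same knot with framing $0$.

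Now apply \eqref{skein} at one crossing of the clasp. Switching it undoes the clasp and leaves a split $0$--framed unknot. Smoothing it restores the two parallels, with one positive curl. Displaying only the part of the link near $Y$, we get
\[
q^{1/4}q^{3/2}\,W(V)-q^{-1/4}[2]=\{1\}\,q^{3/4}\,Y(V\otimes V).
\]
In terms of the color $P=(V-[2])/\{1\}$, this reads
\begin{equation}\label{clasp}
Y(V\otimes V)=q\,W(P)+(q+2+q^{-1}).
\end{equation}
So we may assume that $L$ consists of $l$ such doubles, all colored by $P$.

Each double is null--homologous in a tubular neighborhood of its companion. Hence $K\sqcup L$ has zero linking matrix, and Theorem~\ref{habiro} applies to it; call its coefficients $C'$. The expression
\[
\frac1{\{1\}}\Bigl(\frac{A(2,k)}{[2]}-[2]\,A(1,k)\Bigr)
\]
equals $-q^{-3}$ for $k=1$ and $0$ otherwise. Thus coloring $L$ by $P$ gives \eqref{expansion} with
\[
C(\bk)=(-q^{-3})^l\,C'(\bk,1,\dots,1).
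\]
If $\max k_i\ge1$, then \eqref{coeff} is inherited from $C'$. If $\bk=0$, it only asks for a Laurent polynomial.
\end{proof}

\section{Quantum (WRT) invariant}\label{sWRT}

Here we list the properties of Gauss sums that we need and fix the normalization of the invariants.

\subsection{Gauss sums}
For a root of unity $\eta$ of order $N$ and $d,a\in\Z$, put
\[
\Gamma_{d,a}(\eta)=\sum_{n\bmod N}\eta^{d(n^2-1)+4an},\qquad \Gamma_d=\Gamma_{d,0}.
\]

\begin{lemma}\label{gauss}
\begin{itemize}
\item[(a)] $\Gamma_{d,a}=\Gamma_{d,-a}$. If $\alpha$ and $\beta$ have coprime orders, then $\Gamma_{d,a}(\alpha\beta)=\Gamma_{d,a}(\alpha)\Gamma_{d,a}(\beta)$.
\item[(b)] If $dd^*\equiv1\pmod N$, then $\Gamma_{d,a}(\eta)=\eta^{-4a^2d^*}\Gamma_d(\eta)$.
\item[(c)] Let $N$ be odd and $u=\gcd(d,N)$. Then $|\Gamma_d(\eta)|^2=uN$, and $\Gamma_{d,1}(\eta)=0$ if $u>1$.
\item[(d)] Let $N\not\equiv2\pmod4$ and let $d,d'$ be prime to $N$. Then $\Gamma_d(\eta)\ne0$ and
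\[
\Gamma_{dd'}(\eta)\,\Gamma_1(\eta)=\pm\,\eta^{-(d-1)(d'-1)}\,\Gamma_d(\eta)\,\Gamma_{d'}(\eta).
\]
The sign is negative exactly when $4\mid N$ and $d\equiv d'\equiv3\pmod4$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a) use $n\mapsto-n$ and the Chinese remainder theorem, and for (b) complete the square.

Write $g(x)=\sum_{n\bmod N}\exp(2\pi\ii xn^2/N)$. For $x>0$ prime to $N$, Gauss' formulas \cite[Section 1.5]{BEW} say that $g(x)=\left(\frac xN\right)g(1)$ with $|g(1)|^2=N$ if $N$ is odd, and that $g(x)=\left(\frac Nx\right)(1+\ii^x)\sqrt N$ if $4\mid N$. If $\eta=\exp(2\pi\ii y/N)$, then $\Gamma_d(\eta)=\eta^{-d}g(yd)$.

In (d) we may take $y,d,d'$ positive, and the Jacobi symbols cancel. For $4\mid N$ there remains the quotient
\[
\frac{(1+\iota^{dd'})(1+\iota)}{(1+\iota^d)(1+\iota^{d'})},\qquad \iota=\ii^y=\pm\ii,
\]
which is the stated sign. In (c), $g(yd)$ is $u$ times a sum of the above kind modulo $N/u$, which gives the absolute value. The substitution $n\mapsto n+N/u$ multiplies $\Gamma_{d,1}(\eta)$ by $\eta^{4N/u}$, and this is not $1$ if $u>1$.
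\end{proof}

\subsection{Definition and renormalization}
Let $G$ be $SO(3)$ or $SU(2)$. We call a root of unity $\xi$ of order $r$ \emph{admissible} if $r>1$ and, in the case $G=SO(3)$, $r$ is odd. (For $\xi=1$ see Remark~\ref{one}.) An admissible root comes with a fourth root $\eta$. For $SU(2)$ this is any fourth root of order $4r$, and for $SO(3)$ we take the one of order $r$.

The symbol ${\sum_n}^{\xi,G}$ means that we put $q^{1/4}=\eta$ and sum over $0\le n<2r$, with $n$ odd if $G=SO(3)$. The odd numbers in this range represent each class modulo $r$ once, and $\eta^{d(n^2-1)+4an}$ has period $2r$ in $n$. Therefore
\begin{equation}\label{kappa}
{\sum_n}^{\xi,G}q^{d\frac{n^2-1}4+an}=\frac\kappa2\,\Gamma_{d,a}(\eta),\qquad
\kappa=\begin{cases}2&\text{if }G=SO(3),\\1&\text{if }G=SU(2).\end{cases}
\end{equation}

Let $M$ be a rational homology 3--sphere and $L\subset M$ a framed link with odd colors $\bj$. Present $M$ by surgery on a link $K\subset S^3$ disjoint from $L$, whose linking matrix has $\sigma_+$ positive and $\sigma_-$ negative eigenvalues. Let $U^d$ be the unknot with framing $d\neq0$; surgery on it gives $L(d,1)$. Set
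\[
F_{K\sqcup L}(\xi)={\sum_{n_i}}^{\xi,G}J_{K\sqcup L}(\bn,\bj)\prod_i[n_i],\qquad
\tau^G_{M,L}(\xi)=\frac{F_{K\sqcup L}(\xi)}{F_{U^{1}}(\xi)^{\sigma_+}F_{U^{-1}}(\xi)^{\sigma_-}},
\]
where terms with some $n_i=0$ are zero. By \cite{RT,KM}, $\tau^G_{M,L}(\xi)$ is an invariant of the pair $(M,L)$ and is multiplicative under connected sum.

Write $H_1(M;\Z)=\bigoplus_i\Z/b_i\Z$ with prime powers $b_i$, assumed odd if $G=SU(2)$. The renormalized invariant of \cite{BBuL,Bu} is
\[
\tau'^G_{M,L}(\xi)=\frac{\tau^G_{M,L}(\xi)}{\prod_i\tau^G_{L(b_i,1)}(\xi)} .
\]
The denominator is nonzero, as \eqref{taus} will show. Clearly $\tau'^G$ is multiplicative too.

\section{Cyclotomic completions of polynomial rings}\label{sRings}

We now introduce the target rings. We show that invertibility, divisibility and equality in them can be tested at roots of unity.

\subsection{The rings and their splitting}
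Fix $b\ge1$ and put $R=\Z[1/b]$. Let
\[
\cS_b=\varprojlim_k R[q]/((q;q)_k),\qquad \cR_b=\varprojlim_k R[q]/((q;q^2)_k).
\]
We write $\Lambda_b=\cS_b$ if $b$ is odd and $\Lambda_b=\cR_b$ if $b$ is even. Accordingly, $\mu_b$ denotes the set of all roots of unity if $b$ is odd, and of those of odd order if $b$ is even.

For a set $S$ of positive integers let $R[q]^S=\varprojlim R[q]/(f)$, where $f$ runs over all products of cyclotomic polynomials $\Phi_r$ with $r\in S$. By cofinality, $\Lambda_b=R[q]^S$ for the set $S$ of orders of elements of $\mu_b$. In this case we call the polynomials $f$ \emph{moduli}.

Write a positive integer as $r=cs$, where $c$ divides a power of $b$ and $s$ is prime to $b$. We call $c$ the \emph{$b$--part} of $r$. If a prime $p$ divides the order of a root of unity $\omega$, then $1-\omega$ divides $p$ in $\Z[\omega]$. Hence
\begin{equation}\label{unit}
1-\omega\ \text{ is invertible in $R[\omega]$ if the order of $\omega$ is not prime to $b$.}
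\end{equation}
Suppose that $r$ and $r'$ have different $b$--parts and that $\xi$ has order $r$. By \eqref{unit}, $\Phi_{r'}(\xi)=\prod_{\xi'}(\xi-\xi')$ is invertible in an integral extension of $R[\xi]=R[q]/(\Phi_r)$, hence in $R[\xi]$. So $\Phi_r$ and $\Phi_{r'}$ are comaximal, and the Chinese remainder theorem gives, as in \cite{BBuL},
\begin{equation}\label{split}
\Lambda_b=\prod_c\Lambda_{b,c},\qquad \Lambda_{b,c}=R[q]^{\{cs\,:\,\gcd(s,b)=1\}} .
\end{equation}
Here $c$ runs over the \emph{odd} divisors of powers of $b$.

\subsection{Evaluation}
For $\xi\in\mu_b$, the substitution $q=\xi\exp(h)$ defines a ring homomorphism $T_\xi:\Lambda_b\to\C[[h]]$. The constant term of $T_\xi(x)$ is the value $\ev_\xi(x)\in R[\xi]$. The order of $T_\xi(x)$ in $h$ is called the order of vanishing of $x$ at $\xi$.

\begin{lemma}\label{test}
Let $x\in\Lambda_b$.
\begin{itemize}
\item[(a)] If $\ev_\xi(x)$ is invertible in $R[\xi]$ for all $\xi\in\mu_b$, then $x$ is invertible.
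\item[(b)] Let $g$ be any product of cyclotomic polynomials. If at each $\xi\in\mu_b$ the element $x$ vanishes to at least the same order as $g$, then $x\in g\Lambda_b$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For a modulus $f$, every maximal ideal of $R[q]/(f)$ contains a cyclotomic factor of $f$, and so does not contain $x$. Thus $x$ is invertible modulo every $f$.

(b) A factor $\Phi_{r'}$ of $g$ which is not a modulus occurs only if $b$ and $r'$ are even. It is then comaximal with every $\Phi_r$ with $r$ odd, and so invertible by (a). We may therefore assume that $g$ is a modulus.

Let $y\in R[q]$ be the residue of $x$ modulo $g$, with $\deg y<\deg g$. For each modulus $f$ we have $x-y\equiv gx_f\pmod{fg}$, with $x_f$ unique modulo $f$. The $x_f$ define an element $x'\in\Lambda_b$ with $x=y+gx'$. By hypothesis $g$ then divides $y$ in $\C[q]$, so $y=0$.
\end{proof}

\begin{theorem}[Habiro {\cite[Theorem 6.1]{Ha1}}]\label{inj}
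Call two positive integers adjacent if their ratio is a nonzero power of a prime that is not invertible in $R$. Suppose that $S$ is connected under adjacency and that some element of $S$ is adjacent to infinitely many elements of $S'\subset S$. Then an element of $R[q]^S$ is determined by its values at the roots of unity with order in $S'$.
\end{theorem}

Apply this to each factor of \eqref{split}, with $S'=\{c\ell:\ell\text{ prime},\ \ell\nmid2b\}$. We obtain the following.

\begin{corollary}\label{unique}
An element of $\Lambda_b$ is determined by its values at the roots of unity of odd order greater than $1$.
\end{corollary}

\section{Unified invariant}\label{sMain}

In this section we prove the main theorem, assuming Proposition~\ref{roots} and Theorem~\ref{E} below.

\begin{theorem}[\cite{BBuL,Bu}]\label{main}
Let $M$ be a rational homology 3--sphere with $b=|H_1(M;\Z)|$, and let $L\subset M$ be a framed link with odd colors. Suppose that $G=SO(3)$, or that $G=SU(2)$ and $b$ is odd. Then there is a unique $I^G_{M,L}\in\Lambda_b$ such that
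\begin{equation}\label{goal}
\ev_\xi(I^G_{M,L})=\tau'^G_{M,L}(\xi)\qquad\text{for all admissible }\xi .
\end{equation}
It is an invariant of $(M,L)$. For a second such pair $(M',L')$ with $b'=|H_1(M';\Z)|$,
\[
I^G_{M\#M',L\sqcup L'}=I^G_{M,L}\,I^G_{M',L'}\qquad\text{in }\Lambda_{bb'} .
\]
\end{theorem}

So for odd $b$ both invariants lie in $\cS_b$. Using the natural map $\cS_b\to\cR_b$ when $b$ is odd, we get an $SO(3)$ invariant in $\cR_b$ for every $b$.

Uniqueness is Corollary~\ref{unique}. By the same corollary, invariance and multiplicativity pass from $\tau'^G$ to $I^G$. Only existence has to be proved.

\subsection{Two algebraic results}
In this subsection $b$ is any positive integer, odd if $G=SU(2)$. Let $\xi\in\mu_b$ have order $r=cs$, with $b$--part $c$. As $c$ is odd, there is a unique factorization
\[
\xi=\alpha^4\theta,\qquad \alpha\text{ of order }c,\quad\theta\text{ of order }s .
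\]
For $x\in\Z[1/b]$ we define $\theta^x$ by reducing $x$ modulo $s$. If $\xi$ is admissible, we also write $\eta=\alpha\beta$, so that $\beta^4=\theta$. The order of $\beta$ is $s$ for $SO(3)$ and $4s$ for $SU(2)$. In both cases it is prime to $b$ and not congruent to $2$ modulo $4$.

\begin{proposition}\label{roots}
There are a unit $\zeta\in\Lambda_b$ and a homomorphism $x\mapsto t^x$ from the additive group $\Z[1/b]$ to the units of $\Lambda_b$ such that, for all $\xi\in\mu_b$,
\[
T_\xi(\zeta)=\alpha,\qquad T_\xi(t^x)=\theta^x\exp(xh).
\]
\end{proposition}

\begin{theorem}\label{E}
Let $d$ be a positive or negative divisor of $b$. There are elements $E_{d,k}\in\Lambda_b$ for $k\ge0$, independent of $G$, such that
\begin{equation}\label{Eformula}
{\sum_n}^{\xi,G}q^{d\frac{n^2-1}4}A(n,k)=\frac{\kappa\,\Gamma_d(\beta)}{1-\xi}\,\ev_\xi(E_{d,k})
\end{equation}
for all admissible $\xi$ of order $r>2k+1$. Moreover $E_{d,0}$ is invertible, and $\ev_1(E_{d,0})=1/d$.
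\end{theorem}

These are proved in Sections~\ref{sRoots} and~\ref{sLaplace}.

\subsection{Diagonal manifolds}
We call a rational homology sphere \emph{diagonal} if it is given by integral surgery on a link with diagonal linking matrix. The diagonal entries need not be prime powers.

\begin{proposition}\label{diag}
Suppose that $\widetilde M=M\#L(e_1,1)\#\cdots\#L(e_u,1)$ is diagonal. Let $B=|H_1(\widetilde M;\Z)|$, and assume that $B$ is odd if $G=SU(2)$. Then some $I\in\Lambda_B$ satisfies \eqref{goal}.
\end{proposition}

\begin{proof}
We use the previous subsection with $B$ in place of $b$. Let $K$ be a surgery link for $\widetilde M$, disjoint from $L$, with linking matrix $\operatorname{diag}(d_1,\dots,d_m)$. Then $\prod|d_i|=B$. Let $C(\bk)$ be the coefficients given by Corollary~\ref{odd} when the framings of $K$ are changed to zero. Writing $\sn(d)$ for the sign of a divisor $d$ of $B$, put
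\[
X=\sum_{\bk\ge0}C(\bk)\prod_{i=1}^m\frac{E_{d_i,k_i}}{q\,E_{\sn(d_i),0}},\qquad
X_d=\frac{E_{d,0}}{E_{\sn(d),0}},\qquad
\rho_d=\frac{\Gamma_d(\beta)}{\Gamma_{\sn(d)}(\beta)} .
\]
By \eqref{order} and \eqref{coeff}, any given modulus divides all but finitely many $C(\bk)$. So $X$ converges in $\Lambda_B$. The $X_d$ are units of $\Lambda_B$, and the $\rho_d$ are nonzero numbers.

Let $\xi$ be admissible of order $r$. Again by \eqref{order} and \eqref{coeff}, $\ev_\xi C(\bk)=0$ unless $2k_i+1<r$ for all $i$. Thus \eqref{Eformula} applies to every nonzero term of
\[
F_{K\sqcup L}(\xi)=\sum_{\bk}\ev_\xi\bigl(C(\bk)\bigr)\prod_{i=1}^m{\sum_{n}}^{\xi,G}q^{d_i\frac{n^2-1}4}A(n,k_i).
\]
Since $[n]^2=qA(n,0)$, it also gives $F_{U^d}(\xi)=\kappa\,\Gamma_d(\beta)\ev_\xi(qE_{d,0})/(1-\xi)$. Therefore
\begin{equation}\label{taus}
\tau^G_{\widetilde M,L}(\xi)=\rho_{d_1}\cdots\rho_{d_m}\ev_\xi(X),\qquad
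\tau^G_{L(d,1)}(\xi)=\rho_d\ev_\xi(X_d).
\end{equation}
Extend the list $e_1,\dots,e_u$ by the prime powers $b_i$ of $M$ to a list $e_1,\dots,e_v$. Then $\prod|e_j|=B$, and multiplicativity gives
\[
\tau'^G_{M,L}(\xi)=\frac{\tau^G_{\widetilde M,L}(\xi)}{\prod_{j=1}^v\tau^G_{L(e_j,1)}(\xi)}
=\frac{\rho_{d_1}\cdots\rho_{d_m}}{\rho_{e_1}\cdots\rho_{e_v}}\;
\ev_\xi\Bigl(\frac X{X_{e_1}\cdots X_{e_v}}\Bigr).
\]

It remains to treat the quotient of Gauss sums. Write $\doteq$ for equality up to a factor $\pm\theta^x$, where the sign and $x\in\Z[1/B]$ do not depend on $\xi$ or $\eta$. Let $d,d'$ divide $B$. If $B$ is odd, then $4$ divides $(d-1)(d'-1)$. If $B$ is even, then $\beta=\theta^{1/4}$ with $1/4\in\Z[1/B]$. In both cases $\beta^{(d-1)(d'-1)}\doteq1$. Lemma~\ref{gauss}(d) now shows that
\[
\rho_{-d}\doteq\rho_d,\qquad \rho_{dd'}\doteq\rho_d\,\rho_{d'}\qquad(d,d'>0).
\]
Hence $\prod\rho_{d_i}\doteq\rho_B\doteq\prod\rho_{e_j}$. The quotient is therefore $\pm\theta^x=\ev_\xi(\pm t^x)$ for a fixed sign and a fixed $x$, and
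\begin{equation}\label{Iformula}
I=\pm\,t^x\,\frac X{X_{e_1}\cdots X_{e_v}}
\end{equation}
satisfies \eqref{goal}.
\end{proof}

\subsection{The general case}
A \emph{linking pairing} is a nonsingular symmetric bilinear form on a finite abelian group, with values in $\Q/\Z$. A symmetric integer $m\times m$ matrix $D$ with $\det D\ne0$ presents the pairing $x^{\mathsf T}D^{-1}y$ on $\Z^m/D\Z^m$. The linking pairing of a rational homology sphere is presented by the linking matrix of any surgery link. For coprime $a$ and $n$, let $\langle a/n\rangle$ be the pairing $axy/n$ on $\Z/n\Z$. So $L(d,1)$ has pairing $\langle1/d\rangle$. We need two classical facts.

\begin{theorem}\label{forms}
\begin{itemize}
\item[(a)] {\rm(Wall \cite{Wa}; see also \cite{KK})} Every linking pairing is an orthogonal sum of cyclic pairings and of pairings on $(\Z/2^k\Z)^2$ with matrix $2^{-k}\left(\begin{smallmatrix}2\delta&1\\1&2\delta\end{smallmatrix}\right)$, where $\delta\in\{0,1\}$.
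\item[(b)] {\rm(Kneser--Puppe \cite{KP}, Wall, Durfee \cite{Du}; see \cite[Proposition 2.4]{MOO})} Two matrices presenting isomorphic pairings become congruent over $\Z$ after diagonal blocks $(\pm1)$ are added to them.
\end{itemize}
\end{theorem}

Adding blocks $(\pm1)$ and passing to a congruent matrix are realized by Kirby moves. So (b) shows that a rational homology sphere is diagonal whenever its pairing is a sum of pairings $\langle1/d\rangle$. The following variant of Ohtsuki's lemma \cite{Oh} controls the primes that are added.

\begin{lemma}\label{stabilize}
For every $n_0$ there are integers $e_1,\dots,e_u$ such that $M\#L(e_1,1)\#\cdots\#L(e_u,1)$ is diagonal, and each $|e_j|$ is either a power of $2$ dividing $b$ or an odd prime greater than $n_0$.
\end{lemma}

\begin{proof}
Decompose the pairing of $M$ as in Theorem~\ref{forms}(a). To a summand of rank two, with generators $x,y$, add $\langle1/2^k\rangle$, with generator $z$. The elements $x+z$ and $y-z$ are orthogonal, and both have square $(2\delta+1)/2^k$. So they split off two cyclic summands of order $2^k$, and the complement is cyclic as well.

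We are left with summands $\langle a/n\rangle$, $n>0$. Adding $n$ to $a$ if necessary, we may take $a$ odd. Choose $\varepsilon=\pm1$ with $\varepsilon a\equiv3\pmod4$. By Dirichlet's theorem there is a prime $\ell>\max(n,n_0)$ with $\ell\equiv\varepsilon a\pmod{4n}$. Splitting $\Z/n\ell\Z$ into the subgroups generated by $\ell$ and by $n$, we get
\[
\langle\varepsilon/(n\ell)\rangle\cong\langle\varepsilon\ell/n\rangle\oplus\langle\varepsilon n/\ell\rangle\cong\langle a/n\rangle\oplus\langle\pm1/\ell\rangle .
\]
The last step holds because $\ell\equiv3\pmod4$, so that one of $\pm\varepsilon n$ is a square modulo $\ell$. Hence adding $L(\pm\ell,1)$ turns $\langle a/n\rangle$ into $\langle1/d\rangle$ with $d=\varepsilon n\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{stabilize} with $n_0=1$ gives a diagonal manifold; let $B$ be the order of its first homology. Applying the lemma to $M$ again, now with $n_0=B$, gives a second one, with homology of order $B'$. Both $B$ and $B'$ are multiples of $b$ of the same parity as $b$, and every prime dividing both of them divides $b$.

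Proposition~\ref{diag} provides $I\in\Lambda_B$ and $I'\in\Lambda_{B'}$ satisfying \eqref{goal}. By Corollary~\ref{unique} their images in $\Lambda_{BB'}$ agree. The rings $\Lambda_b$, $\Lambda_B$, $\Lambda_{B'}$ and $\Lambda_{BB'}$ have the same moduli $f$. As $f$ is monic, a residue modulo $f$ is represented by a unique polynomial of degree less than $\deg f$. For $I$ and $I'$ these polynomials coincide, so their coefficients lie in
\[
\Z[1/B]\cap\Z[1/B']=\Z[1/b].
\]
Hence $I\in\Lambda_b$.
\end{proof}

\begin{remark}\label{one}
As usual, we defined the quantum invariants for $\xi\ne1$. Read literally at $\xi=1$, the surgery formula gives $\tau'^G_{M,L}(1)=\prod j_i$. To compare, note that $C(\bk)$ vanishes at $q=1$ for $\bk\ne0$, while $C(0)=q^mJ_L(\bj)$ has value $\prod j_i$. Since $\ev_1(E_{d,0})=1/d$, we get $\ev_1(I)=\pm\prod j_i$, with the sign of \eqref{Iformula}. For $SO(3)$ this sign is positive by Lemma~\ref{gauss}(d). So \eqref{goal} then holds at $\xi=1$ too.

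The sign is the only part of \eqref{Iformula} that depends on $G$. Hence $I^{SU(2)}_{M,L}=\pm I^{SO(3)}_{M,L}$ for odd $b$. For $M=L(-3,1)$ the sign is negative, by Lemma~\ref{gauss}(d) with $d=3$ and $d'=-1$. By uniqueness, the convention $\xi\neq1$ is therefore necessary in the $SU(2)$ statement.
\end{remark}

\section{Roots in $\Lambda_b$}\label{sRoots}

In this section we lift the factorization $\xi=\alpha^4\theta$ to the ring $\Lambda_b$. Recall that $R=\Z[1/b]$.

\begin{proof}[Proof of Proposition~\ref{roots}]
For a commutative $R$--algebra $\cA$, let $\cG(\cA)$ be the group of units $y$ such that $y^s-1$ is nilpotent for some $s\ge1$ prime to $b$. Consider the map $y\mapsto y^b$. It is bijective on the subgroup where $y-1$ is nilpotent: the inverse is $y\mapsto\sum_j\binom{1/b}j(y-1)^j$, and these binomial coefficients lie in $R$. It is also bijective on the quotient by this subgroup, where every element has finite order prime to $b$. So it is bijective on $\cG(\cA)$. Thus $\cG(\cA)$ is an $R$--module, that is, powers $y^x$ with $x\in R$ are defined. Being unique, they are preserved by algebra homomorphisms.

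By \eqref{split} it suffices to work in one factor $\Lambda_{b,c}=\varprojlim R[q]/(f)$. Each $f$ divides a power of $q^{cs}-1$ for some $s$ prime to $b$. So $q^c\in\cG(R[q]/(f))$. As $c$ is invertible in $R$, we can put
\[
t^x=(q^c)^{x/c}.
\]
These elements are compatible as $f$ varies, and so define $t^x\in\Lambda_{b,c}$.

Let the order of $\xi$ have $b$--part $c$. For every $j$, the map $x\mapsto\theta^x\exp(xh)$ is a homomorphism $R\to\cG(\C[h]/(h^j))$, hence $R$--linear. It sends $c$ to $T_\xi(q^c)$, so it coincides with $x\mapsto T_\xi(t^x)$. In particular $T_\xi(qt^{-1})=\alpha^4$. We take $\zeta=(qt^{-1})^{c'}$, where $4c'\equiv1\pmod c$.
\end{proof}

\section{Laplace transform}\label{sLaplace}

It remains to prove Theorem~\ref{E}. Fix a positive or negative divisor $d$ of $b$.

\subsection{Definition and divisibility}
Let $\cL_d:\Z[q^{\pm1},z^{\pm1}]\to\Lambda_b$ be the $\Z[q^{\pm1}]$--linear map whose component in $\Lambda_{b,c}$ is
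\[
\cL_d(z^a)=t^{-a^2/d}\sum_{n=0}^{c-1}\zeta^{d(n^2-1)+4an}.
\]
For $\xi\in\mu_b$ of order $r$, Proposition~\ref{roots} gives
\begin{equation}\label{w}
T_\xi\cL_d(z^a)=w(a)\exp(-a^2h/d),\qquad w(a)=\Gamma_{d,a}(\alpha)\,\theta^{-a^2/d}.
\end{equation}
The function $w$ is even and has period $r$. Put
\[
\pi_k(z)=z^{-k}\prod_{i=-k}^k(z-q^i)=(z-1)\prod_{i=1}^k(z+z^{-1}-q^i-q^{-i}).
\]
The following lemma takes the place of Andrews' identity.

\begin{lemma}\label{half}
The element $\cL_d(\pi_k)$ is divisible by $(q^{k+1};q)_{k+1}$ in $\Lambda_b$.
\end{lemma}

\begin{proof}
Let $\xi\in\mu_b$ have order $r$, and let $\nu=\lfloor(2k+1)/r\rfloor$. By Lemma~\ref{test}(b) and \eqref{order}, it suffices to show that $\cL_d(\pi_k)$ vanishes at $\xi$ to order at least $\nu/2$.

Put $q=\xi\exp(h)$, and extend \eqref{w} to a $\C[[h]]$--linear map $\lambda:\C[[h]][z^{\pm1}]\to\C[[h]]$. Since $w$ has period $r$,
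\[
\lambda\bigl(z^a(z^r-1)^j\bigr)=w(a)\sum_{i=0}^j(-1)^{j-i}\binom ji\exp\bigl(-(a+ri)^2h/d\bigr).
\]
The coefficient of $h^n$ in this sum is the $j$th difference of a polynomial of degree $2n$ in $i$, so it is zero for $2n<j$. Hence the sum has order at least $j/2$.

A product of $r$ consecutive factors $z-q^i$ is congruent to $z^r-1$ modulo $h$, and $\pi_k$ contains $\nu$ disjoint products of this kind. So $\pi_k$ is a $\C[[h]]$--linear combination of terms $h^{\nu-j}z^a(z^r-1)^j$ with $0\le j\le\nu$. The image of such a term under $\lambda$ has order at least $\nu-j+j/2\ge\nu/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{E}}
By Lemma~\ref{half} we can choose $E_{d,k}\in\Lambda_b$ with
\[
\cL_d(\pi_k)=(q^{k+1};q)_{k+1}\,E_{d,k}.
\]

Let $\xi$ be admissible. Parts (a) and (b) of Lemma~\ref{gauss} give
\[
\Gamma_{d,a}(\eta)=\Gamma_{d,a}(\alpha)\,\Gamma_{d,a}(\beta)=\Gamma_d(\beta)\,w(a).
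\]
As in \cite{Le}, we write the numerator of $A(n,k)$ as $\pi_k(q^n)+\pi_k(q^{-n})$. Since $w$ is even, \eqref{kappa} and \eqref{w} yield
\[
{\sum_n}^{\xi,G}q^{d\frac{n^2-1}4}\bigl(\pi_k(q^n)+\pi_k(q^{-n})\bigr)=\kappa\,\Gamma_d(\beta)\,\ev_\xi\bigl(\cL_d(\pi_k)\bigr).
\]
For $r>2k+1$, the denominator of $A(n,k)$ does not vanish at $\xi$. Dividing by it, we get \eqref{Eformula}.

To see that $E_{d,0}$ is invertible, we check its values and use Lemma~\ref{test}(a). For $\xi\in\mu_b$ of order $r$ we have
\[
T_\xi(E_{d,0})=\frac{w(1)\exp(-h/d)-w(0)}{1-\xi\exp(h)} .
\]
The number $w(0)=\Gamma_d(\alpha)$ divides $c\cdot\gcd(d,c)$ in $\Z[\xi]$ by Lemma~\ref{gauss}(c), so it is a unit of $R[\xi]$. There are three cases.
\begin{itemize}
\item If $\xi=1$, then $w(0)=w(1)=1$, and the value is $1/d$.
\item Let $\xi\ne1$ and $\gcd(d,r)=1$, say $dd^*\equiv1\pmod r$. By Lemma~\ref{gauss}(b), $w(1)=\xi^{-d^*}w(0)$, so the value is $w(0)(\xi^{-d^*}-1)/(1-\xi)$. This is a unit because $\xi$ and $\xi^{-d^*}$ are powers of each other.
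\item If $\gcd(d,r)=\gcd(d,c)>1$, then $w(1)=0$ by Lemma~\ref{gauss}(c). The value is $-w(0)/(1-\xi)$, which is a unit by \eqref{unit}.
\end{itemize}
This proves Theorem~\ref{E}, and with it Theorem~\ref{main}. \qed

\end{document}
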